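# Optimal Gravitational Baryogenesis in Energy-Momentum Squared Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational baryogenesis in energy-momentum squared gravity, $f(R,\mathcal T^2)=R+f(\mathcal T^2)$, has been studied for a few power laws $f\propto(\mathcal T^2)^n$ and under instantaneous decoupling. We solve the kinetic equation for $B-L$, violated by the Weinberg operator, for an arbitrary function $f$. We consider all models that return to General Relativity at low density, obey the null energy condition, and do not decrease the entropy of the radiation. Among them, $n=5/8$ uniquely maximizes the asymmetry at a given reheating temperature and Hubble rate, with washout and dilution included exactly. A sharp upper bound on the baryon-to-entropy ratio follows. It excludes a Planck-scale cutoff, and requires a tensor-to-scalar ratio $r\gtrsim1.8\times10^{-4}$ when the cutoff is at least ten times the reheating temperature. With this hierarchy, the viable powers form an interval that starts at $5/8$ and ends between $3/4$ and $19/24$. The $n=1$ model, previously considered viable, needs a cutoff below $2.8$ times the reheating temperature.

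## 1. Introduction

The excess of matter over antimatter in the Universe is measured by the baryon-to-entropy ratio, for which we adopt the value used in Ref. [1],

$$Y_B^{\rm obs}=(8.8\pm0.6)\times10^{-11}.\tag{1}$$

Most explanations of this number satisfy the Sakharov conditions [2]. A time-dependent scalar coupled derivatively to a non-conserved current offers another route, because it biases reactions in a thermal plasma [3]. In gravitational baryogenesis, that scalar is the Ricci curvature [4].

Energy-momentum squared gravity (EMSG) adds to the action a function of $\mathcal T^2=T_{\mu\nu}T^{\mu\nu}$ [5–7]. Pereira, Lobo and Mimoso proposed using this invariant as the source of the bias [1,8]. In Ref. [1] they took $f\propto(\mathcal T^2)^n$ with $n=1/4,\,1/2,\,5/8,\,1$, and evaluated the equilibrium asymmetry at the temperature $T_D$ where the rate of the Weinberg operator equals the Hubble rate. They found $n=5/8$ and $n=1$ viable, preferred the former, and asked whether a continuous interval of powers is viable. The backreaction of the curvature coupling has been examined in Ref. [9].

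Kinetic treatments are well established in neighbouring settings, including gravitational leptogenesis [10] and axion-driven leptogenesis with the Weinberg operator [11,12]. The closest bounds known to us are due to Mandel. Reference [13] optimizes an entropy-linked bias at a fixed washout history. Reference [14] bounds curvature-induced baryogenesis for a reacting gas in General Relativity (GR), using the limit on the energy scale of inflation. Links between the asymmetry and primordial tensor modes have also been found for other mechanisms [15,16].

In this work, we optimize over the gravitational theory itself. The source, the expansion rate, the entropy and the washout then all vary together. We show that $n=5/8$ is the exact optimum over all admissible functions $f$, and that successful baryogenesis requires

$$Y_B<\frac{75\,\hat g k_s}{7\pi^2g_*}\,|c|\,D_W\left(\frac{T_R}{M_*}\right)^2\left[H_R^2-H_{\rm GR}^2(T_R)\right].\tag{2}$$

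Here $T_R$ and $H_R$ are the temperature and Hubble rate at reheating, $c/M_*^2$ is the derivative coupling, and $D_WT^3$ is the Weinberg rate. The constants $\hat g$, $k_s$ and $g_*$ are given below. The coefficient cannot be lowered. We also answer the question raised in Ref. [1], and find that its two viable benchmarks must be revised.

Section 2 sets out the kinetics, and Section 3 derives the radiation era for arbitrary $f$. Section 4 contains the results, which are discussed in Section 5. We use natural units and $M_{Pl}=2.435\times10^{18}\,$GeV. All numbers are evaluations of the expressions displayed.

## 2. Gravitational Baryogenesis

### 2.1. Formalism

Consider the interaction

$$\mathcal L_{\rm int}=\frac{c}{M_*^2}\,\partial_\mu\Psi\,J^\mu_{B-L},\qquad \mu=\frac{c\,\dot\Psi}{M_*^2},\tag{3}$$

where $\mu$ is the induced chemical potential and $\Psi$ is $f(\mathcal T^2)$, $R+f(\mathcal T^2)$ or $R$. As in Ref. [1], this operator is a spectator and does not affect the background. For $|\mu|\ll T$, the charge density relaxes according to

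$$\dot n_{B-L}+3Hn_{B-L}=-\Gamma\left(n_{B-L}-\tfrac16\hat g\,\mu T^2\right).\tag{4}$$

The bath has energy density $\rho=\pi^2g_*T^4/30$, entropy density $s=2\pi^2g_*T^3/45$ and comoving entropy $S=sa^3$. We take $n_{B-L}=0$ at the start $t_R$ of the radiation era. Integrating Equation (4) for $a^3n_{B-L}$ and dividing by the final entropy $S_f$ gives

$$Y_B=\mathcal A\int_{t_R}^\infty\Gamma\,\frac{\mu}{T}\,\frac{e^{-\tau}}{\Delta_S}\,dt,\qquad \tau(t)=\int_t^\infty\Gamma\,dt',\qquad \Delta_S(t)=\frac{S_f}{S(t)}.\tag{5}$$

The prefactor is $\mathcal A=15\hat gk_s/(4\pi^2g_*)$, where $k_s$ is the sphaleron conversion factor [17]. With the inputs of Ref. [1], namely $\hat g=13$, $k_s=28/79$ and $g_*=106.75$, one has $\mathcal A=0.01640$. Integral solutions of this type are standard [10,12–14].

### 2.2. The Weinberg Operator

For the dimension-five operator [18] we keep the normalization of Ref. [1],

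$$\Gamma=D_WT^3,\qquad D_W=\frac{3\bar m_\nu^2}{4\pi^3v_H^4}=1.717\times10^{-32}\ {\rm GeV}^{-2},\tag{6}$$

with $\bar m_\nu^2=2.6\times10^{-3}\,{\rm eV}^2$ and $v_H=246\,$GeV. The operator is used below $\Lambda_W=v_H^2/\bar m_\nu\simeq1.2\times10^{15}\,$GeV. Let $H_{\rm GR}^2(T)=\rho/(3M_{Pl}^2)$. The condition $\Gamma=H_{\rm GR}$ defines the reference scales

$$T_0=8.182\times10^{13}\ {\rm GeV},\qquad H_0\equiv H_{\rm GR}(T_0)=9.407\times10^{9}\ {\rm GeV}.\tag{7}$$

Equation (5) becomes

$$Y_B=\frac{\mathcal A\,c\,D_W}{M_*^2}\int_{t_R}^\infty T^2\,\frac{e^{-\tau}}{\Delta_S}\,\dot\Psi\,dt.\tag{8}$$

## 3. $f(R,\mathcal T^2)$ Gravity

### 3.1. Action and Field Equations

The theory is defined by

$$I=\int d^4x\sqrt{-g}\left\{\tfrac12M_{Pl}^2\left[R+f(\mathcal T^2)\right]+\mathcal L_m\right\}.\tag{9}$$

From now on, $f$ denotes $f(\mathcal T^2)$. Following Refs. [1,7], we take a perfect fluid with four-velocity $U^\mu$, set $\mathcal L_m=p$, and omit the second metric derivative of $\mathcal L_m$. The status of this prescription is discussed in Ref. [19]. Then $\mathcal T^2=\rho^2+3p^2$ and

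$$G_{\mu\nu}=\frac{T_{\mu\nu}}{M_{Pl}^2}+\frac f2\,g_{\mu\nu}+f_{,\mathcal T^2}(\rho+p)(\rho+3p)\,U_\mu U_\nu.\tag{10}$$

In a spatially flat Friedmann universe,

$$3H^2=\frac{\rho}{M_{Pl}^2}-\frac f2+f_{,\mathcal T^2}(\rho+p)(\rho+3p),\qquad -2\dot H=(\rho+p)\left[\frac1{M_{Pl}^2}+f_{,\mathcal T^2}(\rho+3p)\right].\tag{11}$$

### 3.2. Cosmology in EMSG

For radiation, $\mathcal T^2=4\rho^2/3$, and the model is encoded in one dimensionless function:

$$\phi(T)\equiv2M_{Pl}^2\,\rho\,f_{,\mathcal T^2},\qquad df=16H_{\rm GR}^2\,\phi\,d\ln T.\tag{12}$$

Equation (11) and $R=6(\dot H+2H^2)$ give

$$H^2=H_{\rm GR}^2\left(1+\tfrac43\phi\right)-\frac f6,\qquad \dot H=-2H_{\rm GR}^2(1+\phi),\qquad R=4H_{\rm GR}^2\phi-2f.\tag{13}$$

Differentiating the first relation and comparing with the second, we find

$$\frac{\dot T}{T}=-HC_{\rm con},\qquad \frac1{C_{\rm con}}=1+\frac{T\phi'-\phi}{3(1+\phi)},\tag{14}$$

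where a prime denotes $d/dT$. Since $S\propto(aT)^3$,

$$\ln\Delta_S(T)=\int_0^T\frac{\tilde T\phi'-\phi}{1+\phi}\,\frac{d\tilde T}{\tilde T}.\tag{15}$$

We call a twice continuously differentiable $f$ *admissible* if the following hold for $0<T\le T_R$.

1. GR is recovered at low density: $f(0)=0$, and $\phi=O(T^\varepsilon)$ as $T\to0$ for some $\varepsilon>0$.
2. The effective source obeys the strict null energy condition, $1+\phi>0$.
3. The bath cools and its comoving entropy does not decrease, that is, $0<C_{\rm con}\le1$.

The third condition is the second law applied to the radiation. The direction of this entropy flow was discussed for $n=1$ in Ref. [20]. By Equation (14), the condition holds exactly when **$\phi/T$ is a nondecreasing function of $T$**. It implies $\Delta_S\ge1$. Equations (13) and (14) also show that $H^2$ increases with $T$, so it is positive.

Define $u=T/T_R$, $\psi(u)=\phi/u$ and $\delta(u)=H^2/H_{\rm GR}^2-1$. For an admissible model, $d\psi\ge0$. Inserting Equation (12) into Equation (13) and integrating by parts gives

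$$\delta(u)=\frac43\phi-\frac{8}{3u^4}\int_0^uv^3\phi\,dv=\frac45\,u\,\psi(u)+\frac{8}{15u^4}\int_0^uz^5\,d\psi(z).\tag{16}$$

For the power law $f=\eta M_{Pl}^{2-8n}(\mathcal T^2)^n$, one has

$$\phi=2nX\propto T^m,\qquad X=\eta\left(\tfrac43\right)^{n-1}\left(\frac{\rho}{M_{Pl}^4}\right)^{2n-1},\qquad m=8n-4.\tag{17}$$

With $\beta=(4n-1)/(3n)$ and $b=2n\beta$, the background is

$$\delta=\beta\phi,\qquad C_{\rm con}=\frac{1+\phi}{1+b\phi},\qquad \Delta_S=(1+\phi)^{1-1/m}.\tag{18}$$

These expressions reduce to those of Ref. [1] for $n=5/8$ and $n=1$. For $\eta\neq0$, the first admissibility condition requires $n>1/2$, and the third requires $\eta(8n-5)\ge0$. The adiabatic power $n=5/8$ [1,7] corresponds to constant $\psi$.

## 4. Modified Gravitational Baryogenesis in EMSG

Let $x=T_R/T_0$ and $\delta_R=\delta(1)$. Fixing these two numbers is equivalent to fixing $T_R$ and $H_R$. We write Equation (8) as

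$$Y_B=-c\,Y_0\left(\frac{T_R}{M_*}\right)^2\mathcal E,\qquad Y_0=16\mathcal AD_WH_0^2=3.988\times10^{-13}.\tag{19}$$

For $\Psi=f$, Equations (12) and (14) give the efficiency

$$\mathcal E=x^4\int_0^1u^6\,\psi\,\frac{e^{-\tau}}{\Delta_S}\,du,\qquad \tau(u)=x\int_0^u\frac{dv}{C_{\rm con}\sqrt{1+\delta}}.\tag{20}$$

This is the exact solution of Equation (4), with no decoupling approximation.

We call a model *viable* if it gives $Y_B=8.8\times10^{-11}$ with

$$|c|\le1,\qquad M_*\ge10\,T_R,\qquad T_R\le\Lambda_W,\qquad H_R\le4.7\times10^{13}\ {\rm GeV}.\tag{21}$$

The first three conditions are those of the benchmarks in Ref. [1], imposed at the highest temperature at which the operators act. The fourth is the inflationary limit, also used in Ref. [14] and explained in Section 4.1.3. Since $|c|$ can always be reduced, viability amounts to finding

$$|\mathcal E|\ge2.21\times10^4\quad\text{with}\quad x\le14.7,\qquad x^2\sqrt{1+\delta_R}\le h\simeq5.0\times10^3.\tag{22}$$

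### 4.1. $f(\mathcal T^2)$ Interaction Term

#### 4.1.1. Model $n=5/8$

Take $\delta_R>0$. In this model $\psi=\psi_0\equiv\frac54\delta_R$, $\delta=\delta_Ru$ and $C_{\rm con}=\Delta_S=1$. Hence

$$\tau_0(u)=\frac{2x}{\delta_R}\left(\sqrt{1+\delta_Ru}-1\right),\qquad \mathcal E_{5/8}=\frac54x^4\delta_R\int_0^1u^6e^{-\tau_0}\,du.\tag{23}$$

Put $X_0=\delta_R/x=X(T_0)$ and $\tau_R=\tau_0(1)$. The first relation inverts to $xu=\tau_0+X_0\tau_0^2/4$. Expanding its seventh power gives

$$\mathcal E_{5/8}=\frac{5X_0}{28x^2}\sum_{j=0}^7\binom7j(7+j)\left(\frac{X_0}{4}\right)^j\gamma(7+j,\tau_R),\tag{24}$$

where $\gamma$ is the lower incomplete gamma function. Equation (23) also shows that

$$e^{-\tau_R}<\frac{\mathcal E_{5/8}}{\frac5{28}x^4\delta_R}<1,\qquad \tau_R<\frac{2\Gamma(T_R)}{H_R}.\tag{25}$$

The benchmark of Ref. [1] has $c=-1$, $\eta=6.7285\times10^4$ and $M_*=4.2\times10^{15}\,$GeV. It corresponds to $X_0=4.941$ and $y_D\equiv T_D/T_0=5.136$. The instantaneous estimate replaces $\int_0^xy^6e^{-\tau_0}dy$, where $y=T/T_0$, by $y_D^7$. Doing so reproduces the published value $8.8\times10^{-11}$.

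The exact result is less than $1/7$ of that value for $T_R=T_D$, and more than ten times that value for $T_R=\Lambda_W$. As $T_R\to\infty$, Equation (24) formally saturates at $8.6\times10^5$ times the estimate. The saturated integral is dominated by $T\sim2\times10^{16}\,$GeV, above both $M_*$ and $\Lambda_W$. Within the effective theory, this benchmark therefore does not reach a freeze-out value independent of $T_R$.

The model nevertheless remains viable. For $x=4$ and $\delta_R=640$, the mean of $\tau_0$ with weight $7u^6$ is $0.283$, and its variance is $4\times10^{-4}$. The ratio in Equation (25) is then $0.754$, giving $Y_B\simeq8.8\times10^{-11}$ for

$$c=-1,\quad \eta\simeq2.18\times10^6,\quad T_R\simeq3.3\times10^{14}\ {\rm GeV},\quad M_*=10T_R,\quad H_R\simeq3.8\times10^{12}\ {\rm GeV}.\tag{26}$$

At this point $H_R/T_R\simeq0.012$ and $|\mu|/T\lesssim3\times10^{-7}$.

#### 4.1.2. Arbitrary Admissible Models

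We now compare any admissible model with the $n=5/8$ model that has the same $T_R$ and $H_R$. Suppose first that $\delta_R>0$.

*The source.* At $u=1$, Equation (16) gives $\psi_0=\psi(1)+\frac23\int_0^1z^5d\psi$. Therefore

$$\psi_0-\psi(u)=\int_u^1d\psi+\frac23\int_0^1z^5\,d\psi\ \ge\ 0.\tag{27}$$

Equality holds only if $\psi$ is constant. Thus the source in Equation (20) is largest for $n=5/8$, and so is the factor $1/\Delta_S\le1$.

*The washout.* Another model may expand faster than the $n=5/8$ model at intermediate temperatures, so the washout cannot be compared through $H$ point by point. Equations (16) and (27) give

$$\delta(v)-\delta_Rv\le-\frac45\,v\int_v^1d\psi(z)+\frac{8}{15v^4}\int_0^vz^5\,d\psi(z).\tag{28}$$

Use $C_{\rm con}\le1$, and bound the convex function $(1+\delta)^{-1/2}$ from below by its tangent at $\delta=\delta_Rv$. This yields

$$\tau(u)-\tau_0(u)\ge-\frac x2\int_0^uw(v)\left[\delta(v)-\delta_Rv\right]dv,\qquad w(v)=(1+\delta_Rv)^{-3/2}.\tag{29}$$

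We insert Equation (28) and exchange the order of integration. This is allowed because each term of Equation (28) has a fixed sign and is bounded on $(0,1]$. For $z\ge u$, only the first term contributes, and the coefficient of $d\psi(z)$ in the integral is negative. For $z<u$, the coefficient is

$$-\frac45\int_0^zv\,w\,dv+\frac{8z^5}{15}\int_z^u\frac{w}{v^4}\,dv\ \le\ \frac{w(z)}{z}\left[-\frac45\int_0^zv^2dv+\frac{8z^5}{15}\int_z^\infty\frac{dv}{v^3}\right]=0,\tag{30}$$

where we used that $w(v)/v$ is nonincreasing. Since $d\psi\ge0$, the integral in Equation (29) is nonpositive. Hence $\tau(u)\ge\tau_0(u)$ for every $u$.

The integrand of Equation (20) is therefore at most $u^6\psi_0e^{-\tau_0}$. The inequality is strict unless $\psi$ is constant.

*Negative sources.* Because $\psi$ is nondecreasing, $\phi$ can be negative only on an initial interval $(0,u_-)$. There $-1<\phi<0$, so the first form of Equation (16) gives $1+\delta\le5/3$. It follows that $\tau\ge\sqrt{3/5}\,xu$ on this interval. Its contribution to $\mathcal E$ is at least

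$$-x^4\int_0^\infty u^3e^{-\sqrt{3/5}\,xu}\,du=-\frac{50}{3}.$$

If $\delta_R\le0$, Equation (27) gives $\psi\le0$ everywhere, and $-50/3\le\mathcal E\le0$.

Collecting these steps, every admissible model with $\delta_R>0$ satisfies

$$\boxed{\,-\frac{50}{3}\ \le\ \mathcal E\ \le\ \mathcal E_{5/8}(T_R,H_R)\ <\ \frac5{28}\,\frac{H_R^2-H_{\rm GR}^2(T_R)}{H_0^2}\,}\tag{31}$$

and $\mathcal E=\mathcal E_{5/8}$ holds only if $f$ is the $n=5/8$ power law throughout the radiation era. A negative $\mathcal E$ gives $|Y_B|<6.7\times10^{-12}$ even for $|c|=1$ and $M_*=T_R$, so it cannot explain Equation (1). For positive $\mathcal E$, Equations (19) and (31) give the bound (2).

By Equation (25), the coefficient in that bound is optimal. For example, at $T_R=10^{14}\,$GeV and $H_R=3.3\times10^{12}\,$GeV, the $n=5/8$ model saturates it to about $1\%$.

The optimality of $n=5/8$ extends beyond the Weinberg operator. For another rate $\Gamma(T)$ with finite $\tau$, the source is multiplied by a nonnegative function that does not depend on $f$. The weight $xw$ in Equation (29) becomes $w\,\Gamma/(vH_{\rm GR})$. Equation (30) then holds whenever $\Gamma/T^4$ is nonincreasing.

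#### 4.1.3. Constraints on Inflation and on the Cutoff

Equation (10) is Einstein's equation with an effective perfect fluid, so tensor modes propagate as in GR. We assume the usual vacuum tensor spectrum, and that $H$ does not grow between horizon exit and reheating. With $H_I$ the inflationary Hubble rate,

$$r=\frac{2H_I^2}{\pi^2M_{Pl}^2A_s}\ge\frac{2H_R^2}{\pi^2M_{Pl}^2A_s}.$$

The values $A_s=2.1\times10^{-9}$ [21] and $r<0.036$ [22] give the last condition in Equation (21).

Numerically, Equation (2) reads $Y_B<8.05\times10^{-34}\,|c|\,(T_R/M_*)^2(H_R/{\rm GeV})^2$. The observed asymmetry therefore requires

$$H_R\gtrsim\frac{3.3\times10^{12}\ {\rm GeV}}{\sqrt{|c|}}\,\frac{M_*}{10T_R},\qquad r\gtrsim\frac{1.8\times10^{-4}}{|c|}\left(\frac{M_*}{10T_R}\right)^2.\tag{32}$$

These limits do not depend on the form of $f$. Combining them with $r<0.036$, $|c|\le1$ and $T_R\le\Lambda_W$ gives

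$$M_*\lesssim142\,T_R\lesssim1.7\times10^{17}\ {\rm GeV}.\tag{33}$$

Thus no admissible model succeeds with $M_*=M_{Pl}$.

#### 4.1.4. Models with General $n$

Power laws with $\eta<0$ have $\mathcal E<0$, so those that are admissible are not viable. For $\eta>0$, Equation (18) gives $\delta=\delta_Ru^m$, $\phi=\delta/\beta$ and

$$\mathcal E_n=x^4\int_0^1u^5Pe^{-\tau}du,\quad \tau=x\int_0^uQ\,dv,\quad P=\frac{\phi}{(1+\phi)^{1-1/m}},\quad Q=\frac{1+2n\delta}{(1+\delta/\beta)\sqrt{1+\delta}}.\tag{34}$$

*Dependence on $n$.* Fix $x$, $\delta_R$ and $u<1$. As $n$ increases, $\delta$ decreases and $\beta$ increases, so $\phi$ decreases. The function $P$ increases with $\phi$ and decreases with $m$. Hence $P$ decreases strictly with $n$.

At fixed $\delta$, the function $Q$ increases with $n$. In addition,

$$\frac{\partial\ln Q}{\partial\delta}=\frac{b-1}{\beta+(1+b)\delta+2n\delta^2}-\frac{1}{2(1+\delta)}.\tag{35}$$

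This is nonpositive for all $\delta\ge0$ if $b\le3$ and $2(b-1)\le\beta$. The latter condition is $16n^2-14n+1\le0$, and both hold for $1/2<n\le19/24$. In that range $\tau$ increases with $n$. Therefore $\mathcal E_n$ decreases strictly with $n$ on $(1/2,19/24]$.

*Viability up to $n=3/4$.* At $n=3/4$ one has $m=2$, $\beta=8/9$ and $b=4/3$. Choose $x=9$ and $\delta_R=3700$, for which $x^2\sqrt{1+\delta_R}=4928<h$. Since $1/C_{\rm con}\le4/3$,

$$\tau\le\frac43\,x\,\frac{{\rm arsinh}\sqrt{\delta_R}}{\sqrt{\delta_R}}<0.948.$$

Also $P\ge\sqrt\phi-1/(2\sqrt\phi)$, with $\sqrt\phi=64.52\,u$. Consequently,

$$\mathcal E_{3/4}>9^4\left(\frac{64.52}{7}-\frac{1}{645.2}\right)e^{-0.948}>2.34\times10^4.\tag{36}$$

This meets Equation (22). By monotonicity, every $n\in[5/8,3/4]$ is viable at the same $T_R$ and $H_R$. For these models $\delta\le\delta_RT/T_R<10^{-14}$ at $T=1\,$MeV, so nucleosynthesis is unaffected.

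*Exclusion of larger powers.* Fix a reference exponent $\bar m>2$, with corresponding $\bar\beta$, and let $m\ge\bar m$. Equation (22) gives $\delta_R\le\lambda^{\bar m}$, where $\lambda=(h^2/x^4)^{1/\bar m}$. Since $P$ decreases with $n$ and $P\le\phi^{1/m}$, we have $P\le\bar\beta^{-1/\bar m}\lambda u$. Since $C_{\rm con}\le1$ and $v^m\le v^{\bar m}$, we have $\tau(u)\ge(x/\lambda)K(\lambda u)$, where

$$K(z)=\int_0^z\frac{dv}{\sqrt{1+v^{\bar m}}}\ \ge\ \frac1{\bar m}B\!\left(\frac1{\bar m},\frac12-\frac1{\bar m}\right)-\frac{2\,z^{1-\bar m/2}}{\bar m-2}.\tag{37}$$

Here $B$ is the beta function, and the inequality follows by bounding the tail of the integrand by $v^{-\bar m/2}$.

Let $\lambda_{\min}$ be the value of $\lambda$ at $x=14.7$, and let $K_*$ be a lower bound on $K(\lambda_{\min}/2)$. We split the integral in Equation (34) at $u=1/2$ and discard the washout on the lower part. With $\alpha=4-4/\bar m$, $q=1+4/\bar m$ and $k=K_*h^{-2/\bar m}$, this gives

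$$\mathcal E_n\le\frac{h^{2/\bar m}}{7\bar\beta^{1/\bar m}}\left[x^\alpha e^{-kx^q}+\frac{x^\alpha}{128}\right]\le\frac{h^{2/\bar m}}{7\bar\beta^{1/\bar m}}\left[\left(\frac{\alpha}{e\,q\,k}\right)^{\alpha/q}+\frac{14.7^\alpha}{128}\right].\tag{38}$$

Take $\bar m=7/3$, which corresponds to $n=19/24$, and $h=5000$. Then $\bar\beta=52/57$, $h^{6/7}=1481$ and $\lambda_{\min}=14.77$. Equation (37) gives $K(7.38)\ge6.743-4.301$, so we may use $K_*=2.44$. The prefactor in Equation (38) is below $220.1$, and the two terms in brackets are below $82.3$ and $3.7$. Hence $\mathcal E_n<1.9\times10^4$, or $|Y_B|<7.6\times10^{-11}$, for all $n\ge19/24$.

The admissible power laws that are viable therefore form an interval, with endpoints

$$\boxed{\,n_-=\frac58,\qquad \frac34\le n_+\le\frac{19}{24}\simeq0.79\,}\tag{39}$$

The lower endpoint is set by the second law. For $\eta>0$ and $1/2<n<5/8$, monotonicity gives $\mathcal E_n>\mathcal E_{5/8}$, but the comoving entropy of the radiation decreases. The third admissibility condition is thus necessary for Equation (31).

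#### 4.1.5. Model $n=1$

For $n>3/4$, the ratio $\Gamma/H\propto T^{3-4n}$ tends to zero at high temperature, so there is no early period of chemical equilibrium. The entropy-corrected $n=1$ benchmark of Ref. [1] has $\eta=4.37\times10^{16}$. For this value, with $y=T/T_0$,

$$\frac\Gamma H\simeq\frac{y}{\sqrt{1+3.9\,y^4}}<0.51$$

at every temperature. The equilibrium formula does not apply to that point.

Changing the parameters does not help. For $\bar m=4$, we have $\bar\beta=1$ and $\lambda_{\min}=4.81$, and we may use $K_*=1.43$. Equation (38) gives $\mathcal E_n<1.7\times10^3$ for all $n\ge1$. With the other conditions of Equation (21) retained, the observed asymmetry requires

$$M_*<2.8\,T_R\qquad(n\ge1).\tag{40}$$

### 4.2. $f(R,\mathcal T^2)$ Interaction Term

Equations (12) and (13) give

$$d(R+f)=4H_{\rm GR}^2\,d\phi,\qquad dR=4H_{\rm GR}^2\left(d\phi-4\phi\,d\ln T\right).\tag{41}$$

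For a power law, $R+f=(2n-1)f$ and $R=2(n-1)f$. The asymmetries for these two couplings follow from Equation (34) on replacing $c$ by $(2n-1)c$ and $2(n-1)c$, respectively. This generalizes the factor $1/4$ found for $n=5/8$ in Ref. [1].

Now take any admissible $f$ with $\phi\ge0$. For $\Psi=R+f$, Equation (41) and $e^{-\tau}/\Delta_S\le1$ give $0\le\mathcal E\le\frac14x^4\int_0^1u^6d\phi$. Writing $d\phi=\psi\,du+u\,d\psi$, we find

$$\int_0^1u^6d\phi=\frac{\psi(0)}7+\int_0^1\frac{1+6z^7}{7}\,d\psi\ \le\ \frac35\psi(0)+\int_0^1\left(\frac35+\frac25z^5\right)d\psi=\frac34\delta_R.\tag{42}$$

The inequality uses $\frac67z^7\le\frac25z^5+\frac{16}{35}$ on $[0,1]$, and the last equality is Equation (16).

For $\Psi=R$, the measure $d\phi$ is replaced by $u\,d\psi-3\psi\,du$. Its positive part contributes at most $\frac34\delta_R$, by Equation (42). Its negative part contributes at most $\frac37\psi_0=\frac{15}{28}\delta_R$ in magnitude.

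In both cases $|\mathcal E|\le\frac3{16}x^4\delta_R$. Therefore Equation (2) holds for all three couplings if its coefficient is increased by $5\%$.

### 4.3. Reheating History and Spectator Processes

We finally relax the two main simplifications, taking $\Psi=f$ and $\phi\ge0$.

*Reheating.* Suppose that the charge vanishes at the end of inflation, and that the total matter content thereafter is a perfect fluid with $p\ge0$ and nonincreasing $\mathcal T^2$. Suppose also that the comoving entropy of the bath does not decrease, that its temperature stays below $T_{\max}$, and that $f$ is admissible over the range of $\mathcal T^2$ visited.

Equation (12) and $d\psi\ge0$ give $f\le\frac{16}{5}H_{\rm GR}^2\phi=\frac85\mathcal T^2f_{,\mathcal T^2}$, which is a property of the function $f$ alone. Since $(\rho+p)(\rho+3p)\ge\mathcal T^2$, Equation (11) then gives $3H^2\ge f/8$. As $f$ is nonincreasing in time, Equation (8) implies

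$$|Y_B|\le24\,\mathcal A\,|c|\,D_W\left(\frac{T_{\max}}{M_*}\right)^2H_I^2.\tag{43}$$

The coefficient in Equation (2) is $\frac{20}7\mathcal A$, so this one is larger by a factor $8.4$.

*Spectator processes.* Replace Equation (4) by the linear transport network [11,12]

$$\frac{d(a^3n_i)}{dt}=-a^3\sum_\ell\gamma_\ell\,\nu_{\ell i}\sum_j\nu_{\ell j}\,\frac{\mu_j-q_j\mu}{T},\qquad n_i=\tfrac16g_i\mu_iT^2.\tag{44}$$

Reaction $\ell$ has rate density $\gamma_\ell\ge0$ and changes species $i$ by $\nu_{\ell i}$. The $q_i$ are the $B-L$ charges, with $\sum_ig_iq_i^2=13$. A lepton doublet has $g_i=2$, and the Higgs doublet has $g_i=4$.

In the variables $\xi_i=a^3n_i/\sqrt{g_i}$, the homogeneous part of Equation (44) is $\dot\xi=-M(t)\xi$, with $M$ symmetric and positive semidefinite. It cannot increase $\|\xi\|$. Only the Weinberg reactions contribute to the source, and each has $|\nu\cdot q|=2$ and $\sum_i\nu_i^2/g_i\le3$. The Cauchy–Schwarz inequality therefore gives

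$$|a^3n_{B-L}|\le\sqrt{13}\,\|\xi\|\le2\sqrt{39}\int a^3\gamma_W\frac{|\mu|}{T}\,dt,\tag{45}$$

where $\gamma_W$ is their total rate density.

Reference [12] finds $\gamma_W=3\bar m_\nu^2T^6/(4\pi^5v^4)$ with $v=174\,$GeV. Equations (2) and (43) were obtained with $e^{-\tau}\le1$. They thus remain valid after replacing $\hat gD_W$ by $12\sqrt{39}\,\gamma_W/T^6=2.33\,\hat gD_W$, whatever the Yukawa and sphaleron rates. For $|c|\le1$ and $M_*\ge10T_R$, the tensor bound becomes $r\gtrsim7.6\times10^{-5}$.

With both simplifications relaxed and $T_{\max}$ in place of $T_R$, one still finds $r\gtrsim9\times10^{-6}$ and $M_*\lesssim7.6\times10^{17}\,$GeV.

## 5. Summary and Discussion

We have solved the kinetics of gravitational baryogenesis in $R+f(\mathcal T^2)$ gravity for arbitrary $f$. The second law for the radiation reduces to the monotonicity of $\phi/T$. This property controls the source, the dilution and the integrated washout together. As a result, the power $n=5/8$, selected in Ref. [1] from four examples, is the unique maximizer over all admissible functions at fixed $T_R$ and $H_R$.

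The sharp bound (2) makes the mechanism testable. For $|c|\le1$ and $M_*\ge10T_R$, it requires $r\gtrsim1.8\times10^{-4}$. It also excludes a Planck-scale cutoff. Both conclusions survive, with explicit weaker constants, for the reheating histories and transport networks of Section 4.3.

For power laws, the question left open in Ref. [1] has an affirmative answer. Every $n$ from $5/8$ to $3/4$ is viable, and every admissible $n\ge19/24$ is excluded. In particular, $n=1$ fails at the hierarchy for which it was proposed. The $n=5/8$ model succeeds, although at the benchmarks examined here its asymmetry depends on $T_R$ and is not a freeze-out value.

These results assume the field equations (10), the spectator approximation and a bath in local thermal equilibrium. The last assumption is most demanding near $n=3/4$, where the point exhibited has $H_R/T_R\simeq0.06$. A stricter limit on this ratio could lower $n_+$, but would leave the upper bounds intact. The exact optimality of $n=5/8$ and the interval (39) refer to Equation (4), and the numerical position of $n_+$ also depends on Equations (6) and (21). Locating it in the flavour-resolved network, and including the backreaction of the derivative coupling, remain open.

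## References

1. D. S. Pereira, F. S. N. Lobo and J. P. Mimoso, *Gravitational baryogenesis in energy-momentum squared gravity*, arXiv:2409.04623 (2026 version).
2. A. D. Sakharov, JETP Lett. **5**, 24 (1967).
3. A. G. Cohen and D. B. Kaplan, Phys. Lett. B **199**, 251 (1987).
4. H. Davoudiasl, R. Kitano, G. D. Kribs, H. Murayama and P. J. Steinhardt, Phys. Rev. Lett. **93**, 201301 (2004).
5. N. Katırcı and M. Kavuk, Eur. Phys. J. Plus **129**, 163 (2014).
6. M. Roshan and F. Shojai, Phys. Rev. D **94**, 044002 (2016).
7. C. V. R. Board and J. D. Barrow, Phys. Rev. D **96**, 123517 (2017).
8. D. S. Pereira, F. S. N. Lobo and J. P. Mimoso, *Baryon asymmetry from higher-order matter contributions in gravity*, arXiv:2504.21504.
9. D. S. Pereira, B. A. Fernandes and J. P. Mimoso, *Gravitational baryogenesis beyond the spectator approximation*, arXiv:2603.11837.
10. J. I. McDonald and G. M. Shore, *Dynamical evolution of gravitational leptogenesis*, arXiv:2006.09425.
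11. V. Domcke, Y. Ema, K. Mukaida and M. Yamada, *Spontaneous baryogenesis from axions with generic couplings*, arXiv:2006.03148.
12. K. Kuckenberg, M. A. Mojahed, K. Schmitz and H. Watanabe, *Axion-driven spontaneous leptogenesis, precisely*, arXiv:2608.05279.
13. Y. Mandel, *Entropy-linked baryogenesis: sharp production bounds and oscillatory freeze-out in radiation domination*, arXiv:2601.11690.
14. Y. Mandel, *Gravitational baryogenesis in a reacting plasma: equilibrium curvature, bulk viscosity and freeze-out*, arXiv:2604.03348.
15. R. R. Caldwell and C. Devulder, *Axion gauge field inflation and gravitational leptogenesis*, arXiv:1706.03765.
16. T. Chowdhury, L. Jenks, E. W. Kolb, A. J. Long and E. McDonough, *Nonthermal leptogenesis via cosmological gravitational particle production is tested by inflationary gravitational waves*, arXiv:2605.05304.
17. J. A. Harvey and M. S. Turner, Phys. Rev. D **42**, 3344 (1990).
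18. S. Weinberg, Phys. Rev. Lett. **43**, 1566 (1979).
19. Ö. Akarsu et al., *Equivalence of matter-type modified gravity theories to general relativity with nonminimal matter interaction*, arXiv:2306.11717.
20. Ö. Akarsu et al., *Quadratic energy-momentum squared gravity: constraints from big bang nucleosynthesis*, arXiv:2312.11453.
21. Planck Collaboration, Astron. Astrophys. **641**, A6 (2020).
22. BICEP/Keck Collaboration, Phys. Rev. Lett. **127**, 151301 (2021).
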